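\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=.9in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Trace Codes and Towers of Curves over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the traces to $\F_p$ of one-point codes on the Garcia--Stichtenoth tower over $\F_{p^m}$ are asymptotically good, for every prime $p$ and every sufficiently large even $m$. This answers a question of Kopparty, Ta-Shma, and Yakirevitch. The Weil bound is vacuous on these curves. We replace it by a gap theorem for the weights of traces, which is proved by splitting functions into their Cartier components and counting dimensions with the Riemann--Roch theorem.
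\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^m$, let $\Tr:\F_q\to\F_p$ be the trace, and put $\psi(a)=\exp(2\pi i\Tr(a)/p)$. The classical tool for estimating the weights of trace codes is the bound of Weil and Bombieri.

\begin{thm}[Weil, Bombieri]\label{Weil}\cite[Thm 5]{Bombieri}
Let $C/\F_q$ be a curve of genus $g$, and let $f\in\F_q(C)$ have degree $d$. If $f$ is not of the form $u^p-u$ with $u\in\overline{\F}_q(C)$, then
$$\Big|\sum_P\psi(f(P))\Big|\leq(2g-2+2d)\sqrt q,$$
where $P$ runs over the rational points that are not poles of $f$.
\end{thm}

For long codes over a fixed field, Theorem \ref{Weil} says nothing. If $C$ has $N$ rational points and $N\to\infty$, then the Drinfeld--Vl\u{a}du\c{t} bound forces $g\geq(1-o(1))N/(\sqrt q-1)$, and the right side exceeds $2N$. In this paper we bound the minimum distance of trace codes in that range.

Suppose $q=\ell^2$. The \emph{Garcia--Stichtenoth tower} \cite{GS} consists of the curves $C_h$, $h\geq0$, with function fields $\F_q(x_0,\dots,x_h)$, where
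$$x_{i+1}^\ell+x_{i+1}=\frac{x_i^\ell}{x_i^{\ell-1}+1}.$$
The function $x_0$ has a unique pole $P_\infty$ on $C_h$. Let $X_h$ be the set of rational points $P\neq P_\infty$ at which $x_0^\ell+x_0\neq0$. It has $N_h=\ell^{h+1}(\ell-1)$ elements. For an integer $t\geq0$, the trace of the one-point code of degree $t$ is
$$\T_h(t)=\{(\Tr f(P))_{P\in X_h}:f\in\LL(tP_\infty)\}\subseteq\F_p^{N_h}.$$

\begin{thm}\label{main}
For every $0<\varepsilon<1/2$ there are constants $c>0$ and $m_0$ with the following property. Let $p$ be any prime, let $m\geq m_0$ be even, and let $q=p^m$. Then for all $h\geq0$ and all $t\leq q^{-\varepsilon}N_h$, the code $\T_h(t)$ has minimum distance at least $cN_h$. For $t=\lfloor q^{-\varepsilon}N_h\rfloor$ its rate is at least
$$q^{-\varepsilon}-\frac1{\sqrt q-1}>0,$$
so these codes are asymptotically good as $h\to\infty$.
\end{thm}

Trace codes on curves of large genus have only recently become accessible. Kopparty, Ta-Shma, and Yakirevitch strengthened the Stepanov--Bombieri method to bound character sums of functions of low degree on the Hermitian curve and on the first levels of the Hermitian tower. They proved that trace Hermitian codes have vanishing bias, and they asked whether traces of algebraic geometry codes can give asymptotically good codes \cite{KTY}. Cohen, Doron, Goldgraber, and Manket proved a theorem of Hasse--Weil type adapted to the same problem. Under suitable hypotheses, it gives cancellation in the sum of Theorem \ref{Weil} for functions of degree $o(g)$ \cite{CDGM}. The Riemann--Roch theorem guarantees a positive rate only for degrees beyond $g$, and Theorem \ref{main} allows degrees up to about $q^{1/2-\varepsilon}g$, on every level of the tower. For the projective line, lower bounds outside the range of Theorem \ref{Weil} go back to Augot and Levy-dit-Vehel \cite{AL} and Voloch \cite{Voloch}.

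Our constant $c$ is very small, and we make no claim about the Gilbert--Varshamov bound. Some loss is unavoidable: Proposition \ref{upper} shows that $c$ must tend to $0$ with $\varepsilon$, and that the bias of the binary codes does not vanish once $t$ is about twice the genus. We do obtain a nontrivial bound for character sums.

\begin{cor}
In the setting of Theorem \ref{main}, let $f\in\LL(tP_\infty)$. Either $\Tr f$ is constant on $X_h$, or
$$\Big|\sum_{P\in X_h}\psi(f(P))\Big|\leq\big(1-c\sin^2(\pi/p)\big)N_h.$$
\end{cor}
\begin{proof}
Suppose $\Tr f$ is not constant, and let it take the value $a\in\F_p$ at $n_a$ points. The code contains the constant words, so $N_h-n_a\geq cN_h$ for all $a$, and $\sum_{a\neq b}n_an_b\geq cN_h^2$. The square of the left side is therefore at most $N_h^2-(1-\cos(2\pi/p))cN_h^2$.
\end{proof}

Theorem \ref{main} is deduced from a statement about arbitrary curves and functions. It has content when the curve admits a map to the line that splits completely over most of $\F_q$.

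\begin{thm}\label{gap}
For every odd $k\geq3$ there are constants $0<c_k<1$ and $\gamma_k>0$ with the following property. Let $C/\F_q$ be a curve of genus $g$, let $x\in\F_q(C)$ be separating of degree $n$, and let $f\in\F_q(C)$ have degree at most $d$. Let $X$ be a set of $N$ rational points containing no zero or pole of $x$ and no pole of $f$. Put $M=n(q-1)$ and
\begin{equation}\label{Delta}
\Delta=(M-N)+pq^{\frac12-\frac1{2k}}(g+n)+q^{\frac1k}d+pq^{-\frac1k}M.
\end{equation}
Then the number of $P\in X$ with $\Tr f(P)\neq0$ is either at most $\gamma_k\Delta$ or at least $c_kN$.
\end{thm}

The proof compares $k$ notions of degree for a function on $X$, namely the usual one and its twists by evenly spaced powers of Frobenius. A trace is a sum of $k$ terms, the $i$th of which has small degree in the $i$th sense. We show that, up to an error of dimension $O(\Delta)$, the $k$ degrees behave like the partial degrees of a polynomial in $k$ variables. This comes from writing a function as $\sum_bx^bu_b^R$, with $R$ a power of $p$, and placing the components $u_b$ in small Riemann--Roch spaces. The same combination of Cartier components and Riemann--Roch was used by Bridy, following Speyer, to bound the size of automata \cite{Bridy}, and products with $R$th powers are also the basis of Bombieri's form of Stepanov's method \cite{Bourbaki}. If the trace has small support, we then remove its $k$ terms one at a time with auxiliary multipliers, somewhat as in the bivariate test of Polishchuk and Spielman \cite{PS}.

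Section \ref{Background} collects what we need about codes, curves, and the tower. Section \ref{Proofs} contains the proofs of Theorems \ref{gap} and \ref{main}, followed by the upper bound. Section \ref{Examples} gives three examples, the last of which shows that the first alternative in Theorem \ref{gap} cannot be replaced by weight zero.

\section{Codes, Curves, and Towers}\label{Background}

\subsection{Linear Codes and Traces}
The \emph{weight} $\wt(F)$ of a vector $F$ is the size of its support. A linear code of dimension $r$ contains a word of weight at least $r$, since it projects isomorphically onto some set of $r$ coordinates.

Let $\mathcal C$ be a linear code over $\F_q$. If $(\alpha_i)$ and $(\beta_i)$ are dual bases of $\F_q$ over $\F_p$, every $F\in\mathcal C$ equals $\sum_i\beta_i\Tr(\alpha_iF)$. Hence
\begin{equation}\label{trace dimension}
\dim_{\F_p}\Tr(\mathcal C)\geq\dim_{\F_q}\mathcal C.
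\end{equation}

For a sufficiently symmetric code, a gap in the weights bounds the minimum distance.

\begin{lem}\label{transitive}
Let $\T\subseteq\F_p^N$ be a linear code that is invariant under a transitive group of permutations of the coordinates. Suppose each word has weight at most $w_0$ or at least $w_1$, where $0\leq2w_0<w_1\leq N$. Then $\T$ has minimum distance at least $w_1$.
\end{lem}
\begin{proof}
As $2w_0<w_1$, the words of weight at most $w_0$ form a subspace $\T_0$, which is invariant under the group. If $\T_0\neq0$, then no coordinate vanishes identically on $\T_0$. The average weight in $\T_0$ is then $(1-1/p)N\geq N/2>w_0$, a contradiction.
\end{proof}

\subsection{Curves and Cartier Components}
Curves are smooth, projective, and geometrically irreducible, and our reference for them is \cite{Stichtenoth}. Let $C/\F_q$ have genus $g$ and function field $K$. For $u\in K^\times$, the divisors of zeros and poles are $(u)_0$ and $(u)_\infty$, and their common degree is the \emph{degree} of $u$. The zero function has degree $0$. The space $\LL(D)=\{u\in K^\times:(u)+D\geq0\}\cup\{0\}$ satisfies
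$$\deg D+1-g\leq\dim\LL(D)\leq\max(0,\deg D+1),$$
with equality on the left if $\deg D>2g-2$. If $D'$ is effective, then $\LL(D-D')$ has codimension at most $\deg D'$ in $\LL(D)$.

Let $x\in K$ be separating, that is, $x\notin K^p$. Since $[K:K^p]=p$ \cite[Prop 3.10.2]{Stichtenoth}, the elements $1,x,\dots,x^{p-1}$ are a basis of $K$ over $K^p$. By iteration,
\begin{equation}\label{Cartier}
K=\bigoplus_{b=0}^{R-1}x^bK^R
\end{equation}
for every power $R$ of $p$. We call the $u_b$ in $u=\sum_bx^bu_b^R$ the \emph{Cartier components} of $u$; they are computed by the twisted Cartier operators of \cite[Section 3.1]{Bridy}. Here and below, $U^R$ means $\{u^R:u\in U\}$. If $U$ is an $\F_q$-subspace, then so is $U^R$, and the two have the same dimension.

\subsection{The Galois Closure of the Tower}
Let $q=\ell^2$. On $C_h$ the function $x_0$ has degree $\ell^h$ and pole divisor $\ell^hP_\infty$, and it splits completely over each $\alpha\in\F_q$ with $\alpha^\ell+\alpha\neq0$ \cite[Section 3]{GS}. Put $z=(x_0^\ell+x_0)^{\ell-1}$, so that $X_h$ is the fiber $z=1$.

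\begin{thm}[Stichtenoth]\label{closure}
The Galois closure of $\F_q(C_h)/\F_q(z)$ is the function field of a curve $\widetilde C_h$ over $\F_q$, and the place $z=1$ splits completely in it. If $n$ is the degree of $x_0$ on $\widetilde C_h$, then $\widetilde C_h$ has genus at most $n\ell$.
\end{thm}
\begin{proof}
This is parts (a), (e), and (h) of \cite[Thm 1.7]{Transitive}, where the Galois closure is called $E_{h+1}$.
\end{proof}

The map $\widetilde C_h\to C_h$ has degree $n/\ell^h$, so the Hurwitz formula also shows that $C_h$ has genus at most $\ell^{h+1}=N_h/(\ell-1)$.

\begin{rem}
Replacing $tP_\infty$ by a linearly equivalent divisor can rescale the coordinates of the code by arbitrary nonzero constants. For randomly chosen constants and small rate, a union bound shows that the trace code has large distance. That argument gives no information about any specified divisor, such as $tP_\infty$.
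\end{rem}

\section{Frobenius, Gradings, and the Weights of Traces}\label{Proofs}

\subsection{Twisted Riemann--Roch Spaces}
Until Theorem \ref{gap} is proved, we keep its notation and hypotheses. Observe that $N\leq M$, so each term of \eqref{Delta} is at most $\Delta$, and $1\leq g+n\leq\Delta$.

Let $H=\F_q^X$ be the algebra of functions on $X$. For $S\subseteq X$, we identify $\F_q^S$ with the functions supported in $S$. The $p$th power map is a semilinear automorphism of $H$ whose $m$th iterate is the identity, and $x^{q-1}=1$ in $H$.

For a closed real interval $I=[\alpha,\beta]$ of length $|I|$, let
$$D_I=\lfloor(q-1)\beta\rfloor\,(x)_\infty-\lceil(q-1)\alpha\rceil\,(x)_0.$$
The support of $D_I$ is disjoint from $X$, and
\begin{equation}\label{degree}
|I|M-2n\leq\deg D_I\leq|I|M.
\end{equation}
We have $x^e\in\LL(D_I)$ whenever $e/(q-1)\in I$, and $D_I+D_J\leq D_{I+J}$. For $i\geq0$, put $a_i=\lfloor im/k\rfloor$ and define
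$$V_i(I)=\{(u|_X)^{p^{a_i}}:u\in\LL(D_I)\}\subseteq H.$$
This subspace increases with $I$ and depends only on $i$ modulo $k$.

\begin{prop}\label{properties}
The spaces $V_i(I)$ have the following properties.
\begin{enumerate}
\item $V_i(I+1)=V_i(I)$ and $V_i(I)V_i(J)\subseteq V_i(I+J)$.
\item $\dim V_i(I)\leq|I|M+1$.
\item If $S\subseteq X$ and $|S|+2g+2n\leq|I|M$, then restriction $V_i(I)\to\F_q^S$ is surjective.
\item Let $u\in K$ have degree at most $e$ and no pole in $X$, and let $v=(u|_X)^{p^{a_i}}$. Then $\{\rho\in V_i(I):\rho v\in V_i(I)\}$ has codimension at most $e$ in $V_i(I)$.
\item Let $\theta_1,\dots,\theta_k$ be real and let $\eta\geq pq^{-1/k}$. There is an integer $e$ such that $x^e\in V_i([\theta_i-\eta,\theta_i+\eta])$ for all $1\leq i\leq k$.
\end{enumerate}
\end{prop}
\begin{proof}
Statement (1) holds because $\LL(D_{I+1})=x^{q-1}\LL(D_I)$ and $D_I+D_J\leq D_{I+J}$, and (2) follows from \eqref{degree}. In (3), the divisor $D_I-\sum_{P\in S}P$ has degree at least $2g$, so its Riemann--Roch space has codimension exactly $|S|$ in $\LL(D_I)$. For (4), note that $u\LL(D_I-(u)_\infty)\subseteq\LL(D_I)$.

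For (5), write $e=\sum_{r=0}^{m-1}e_rp^r$ in base $p$. In $H$ we have $x^e=(x^{ep^{m-a_i}})^{p^{a_i}}$, so $x^e\in V_i(I)$ whenever $ep^{m-a_i}/(q-1)\in I+\Z$. Modulo $1$, this number has the periodic base-$p$ expansion $0.e_{a_i-1}e_{a_i-2}\cdots$, with subscripts read modulo $m$. For each $i$, choose $e_{a_i-1},\dots,e_{a_{i-1}}$ to be the first $a_i-a_{i-1}$ digits of the fractional part of $\theta_i$. These blocks of digits are disjoint, and the $i$th error is at most $p^{-(a_i-a_{i-1})}\leq pq^{-1/k}$.
\end{proof}

\subsection{An Approximate Grading}
Fix a positive integer $L$, and let $I_\nu=[\nu/L,(\nu+1)/L]$. The space $V_i(I_\nu)$ depends only on $\nu\in\Z/L\Z$. All implied constants below depend only on $k$ and $L$.

We first show that any two of the twists are compatible. Because $k$ is odd, one of them is obtained from the other by a power of Frobenius of degree at most $pq^{1/2-1/(2k)}$. This is what allows the genus to be as large as $n\sqrt q$.

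\begin{lem}\label{pair}
If $i\not\equiv j\pmod k$, then $\sum_{\nu,\mu}V_i(I_\nu)\cap V_j(I_\mu)$ has codimension $O(\Delta)$ in $H$.
\end{lem}
\begin{proof}
After interchanging $i$ and $j$ and shifting them by multiples of $k$ if necessary, we may assume $0<j-i\leq(k-1)/2$. Then $R=p^{a_j-a_i}$ divides $q$, and
$$p^{-1}q^{\frac1k}\leq R\leq pq^{\frac12-\frac1{2k}}.$$
In particular, $M/R\leq\Delta$ and $R(g+n)\leq\Delta$. If $LR>q-1$, then $N\leq M\leq L\Delta$ and there is nothing to prove, so assume $LR\leq q-1$. By applying the inverse of the $p^{a_i}$th power map, we reduce to bounding the codimension of
$$H'=\sum_{\nu,\mu}V_0(I_\nu)\cap V_0(I_\mu)^R.$$

For $0\leq\nu<L$, let
$$J_\nu=\left[\frac{\nu}{LR},\ \frac{\nu+1}{LR}-\frac1{q-1}\right]\quad\text{and}\quad U_\nu=\LL(D_{J_\nu}).$$
By \eqref{degree} and Riemann--Roch, $\dim U_\nu\geq M/(LR)-3n-g$. The sum of the $U_\nu$ in $K$ is direct. Indeed, if $\nu\geq1$ and $\lambda=(q-1)\nu/(LR)$, then
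$$U_\nu\cap(U_0+\dots+U_{\nu-1})\subseteq\LL\big(\lfloor\lambda-1\rfloor(x)_\infty-\lceil\lambda\rceil(x)_0\big),$$
and the divisor on the right has negative degree.

Let $u\in U_\nu$ and $0\leq b<R$. Since $RJ_\nu+[0,R/(q-1)]=I_\nu$, we have $x^bu^R\in\LL(D_{I_\nu})$. On the other hand, in $H$ we have
$$x^bu^R=(x^{bq/R}u)^R.$$
Now $\frac{bq/R}{q-1}\in[\frac bR,\frac bR+\frac1{q-1}]$ and $J_\nu\subseteq[0,\frac1R-\frac1{q-1}]$, so $x^{bq/R}u\in\LL(D_{[b/R,(b+1)/R]})$. Call $b$ \emph{good} if $[b/R,(b+1)/R]$ lies in some $I_\mu$. All but at most $L$ values of $b$ are good, and for good $b$ we have shown that $x^bu^R$ restricts to an element of $H'$.

By \eqref{Cartier}, the sum $E=\sum_{b\text{ good}}\sum_\nu x^bU_\nu^R\subseteq K$ is direct. Hence
$$\dim E\geq(R-L)\frac MR-RL(3n+g)=M-O(\Delta).$$
Finally, $E\subseteq\LL((q-1)(x)_\infty)$, and the functions in this space that vanish on $X$ form a subspace of dimension at most $M-N+1$. So $\dim H'\geq N-O(\Delta)$.
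\end{proof}

Linear algebra now upgrades compatibility in pairs to a grading by $(\Z/L\Z)^k$. For integers $s<s'$, let $Y_i(s,s')$ be the set of $\boldsymbol\nu=(\nu_1,\dots,\nu_k)\in(\Z/L\Z)^k$ such that $\nu_i$ is congruent to one of $s,s+1,\dots,s'-1$.

\begin{prop}\label{grading}
There are subspaces $H_{\boldsymbol\nu}\subseteq\bigcap_{i=1}^kV_i(I_{\nu_i})$, for $\boldsymbol\nu\in(\Z/L\Z)^k$, whose sum is direct and has codimension $O(\Delta)$ in $H$. Moreover, if we write $H(Y)=\bigoplus_{\boldsymbol\nu\in Y}H_{\boldsymbol\nu}$, then $H(Y_i(s,s'))$ is a subspace of codimension $O(\Delta)$ in $V_i([s/L,s'/L])$.
\end{prop}
\begin{proof}
For each $i$, choose subspaces $V_{i,\nu}\subseteq V_i(I_\nu)$ whose direct sum is $\sum_\nu V_i(I_\nu)$. This sum has dimension $N-O(\Delta)$ by Lemma \ref{pair}, while $\sum_\nu\dim V_i(I_\nu)\leq M+L$ by Proposition \ref{properties}(2). So each $V_{i,\nu}$ has codimension $O(\Delta)$ in $V_i(I_\nu)$. Let $\pi_{i,\nu}$ be the projection of $H$ onto $V_{i,\nu}$ that kills the other $V_{i,\nu'}$ and a fixed complement of $\sum_\nu V_i(I_\nu)$.

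Write $\pi\approx\pi'$ if the endomorphism $\pi-\pi'$ has rank $O(\Delta)$. We have $\sum_\nu\pi_{i,\nu}\approx1$. For $i\neq j$, the maps $\pi_{i,\nu}$ and $\pi_{j,\mu}$ act as scalars on each space $V_{i,\nu'}\cap V_{j,\mu'}$. By Lemma \ref{pair}, these spaces span a subspace of codimension $O(\Delta)$, so $\pi_{i,\nu}\pi_{j,\mu}\approx\pi_{j,\mu}\pi_{i,\nu}$. Setting $\pi_{\boldsymbol\nu}=\pi_{1,\nu_1}\cdots\pi_{k,\nu_k}$, we obtain
$$\sum_{\boldsymbol\nu}\pi_{\boldsymbol\nu}\approx1\quad\text{and}\quad\pi_{i,\nu_i}\pi_{\boldsymbol\nu}\approx\pi_{\boldsymbol\nu}\quad\text{for all $i$ and $\boldsymbol\nu$}.$$
These boundedly many relations hold exactly on a subspace of codimension $O(\Delta)$. A vector $v$ in that subspace is the sum of the vectors $\pi_{\boldsymbol\nu}v\in\bigcap_iV_i(I_{\nu_i})$. So the sum of these intersections has codimension $O(\Delta)$, and we choose the $H_{\boldsymbol\nu}$ inside them so that their direct sum equals it.

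The inclusion $H(Y_i(s,s'))\subseteq V_i([s/L,s'/L])$ is clear, and so is the bound on its codimension if $s'-s\geq L$. Otherwise, the remaining $H_{\boldsymbol\nu}$ lie in $V_i([s'/L,s/L+1])$, so Proposition \ref{properties}(2) gives
$$\dim H(Y_i(s,s'))\geq N-O(\Delta)-\Big(1-\frac{s'-s}L\Big)M-1=\frac{s'-s}LM-O(\Delta).$$
A second use of Proposition \ref{properties}(2) finishes the proof.
\end{proof}

\subsection{The Gap Theorem and Distance Bounds}
For $0\leq j\leq k$ and a positive integer $L$, define
$$W_j(L)=\sum_{i=1}^jV_i([-1/L,1/L]),$$
so that $W_0(L)=0$. Lemma \ref{start} moves a trace into $W_k(L)$, and Lemma \ref{step} lowers the index $j$. Each of them shrinks the support by at most a constant factor, up to an error $O(\Delta)$.

\begin{lem}\label{start}
Suppose $\Delta\leq M/(4L)$, and let $F=(\Tr f(P))_{P\in X}$ have support $S$. Then some $F'\in W_k(L)$ is supported in $S$ and satisfies $\wt(F')\geq|S|/(2L)^k-O(\Delta)$.
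\end{lem}
\begin{proof}
Since $a_{k+1}=a_1+m$, we can write $F=v_1+\dots+v_k$, where
$$v_i=(u_i|_X)^{p^{a_i}}\quad\text{and}\quad u_i=\sum_{0\leq r<a_{i+1}-a_i}f^{p^r}.$$
Each $u_i$ has degree at most $q^{1/k}d\leq\Delta$ and has no pole in $X$.

Apply Proposition \ref{grading} with $2L$ in place of $L$. As $HF=\F_q^S$, there is some $\boldsymbol\nu$ with $\dim(H_{\boldsymbol\nu}F)\geq|S|/(2L)^k-O(\Delta)$. We have $pq^{-1/k}\leq\Delta/M\leq1/(2L)$, so we can use Proposition \ref{properties}(5) with $\theta_i=-\nu_i/(2L)$ and $\eta=1/(2L)$. This gives $e$ such that $B=x^eH_{\boldsymbol\nu}$ lies in $V_i([-1/L,1/L])$ for every $i$.

By Proposition \ref{properties}(4), there is a subspace $B'\subseteq B$ of codimension at most $k\Delta$ with $B'v_i\subseteq V_i([-1/L,1/L])$ for every $i$. Thus $B'F\subseteq W_k(L)\cap\F_q^S$. As $x$ is invertible in $H$, the space $B'F$ has dimension at least $|S|/(2L)^k-O(\Delta)$, and it contains a vector whose weight is at least its dimension.
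\end{proof}

\begin{lem}\label{step}
Let $1\leq j\leq k$, let $L'$ be a positive integer, and put $L=10(2L')^{k-1}$. Suppose $\Delta\leq M/(4L)$, and let $F\in W_j(L)$ have support $S$ with $|S|\leq M/(2L)$. Then some $F'\in W_{j-1}(L')$ is supported in $S$ and satisfies $\wt(F')\geq5|S|/L-O(\Delta)$.
\end{lem}
\begin{proof}
Put $A=2L'$, and take the grading of Proposition \ref{grading}. We have $|S|+2g+2n\leq M/L$, so $V_j(I_0)F=\F_q^S$ by Proposition \ref{properties}(3). Therefore
$$\dim\big(H(Y_j(0,1))F\big)\geq|S|-O(\Delta).$$
Divide $Y_j(0,1)$ into $A^{k-1}$ classes by cutting the range of each $\nu_i$, $i\neq j$, into $A$ equal blocks. One of the classes gives a subspace
$$B\subseteq V_j\Big(\Big[0,\frac1L\Big]\Big)\cap\bigcap_{i\neq j}V_i\Big(\Big[\frac{s_i}A,\frac{s_i+1}A\Big]\Big),$$
for some integers $s_i$, such that
\begin{equation}\label{large}
\dim(BF)\geq\frac{|S|}{A^{k-1}}-O(\Delta)=\frac{10|S|}L-O(\Delta).
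\end{equation}

For each integer $0\leq r<L/5$, apply Proposition \ref{properties}(5) with $\eta=1/L$, $\theta_j=(5r+2)/L$, and $\theta_i=-s_i/A$ for $i\neq j$. We obtain $e_r$ with
$$x^{e_r}B\subseteq V_j\Big(\Big[\frac{5r+1}L,\frac{5r+4}L\Big]\Big)\cap\bigcap_{i\neq j}V_i\Big(\Big[-\frac1L,\frac1A+\frac1L\Big]\Big).$$
Let $U_r=x^{e_r}BF$. This is a subspace of $\F_q^S$ with the same dimension as $BF$. Write $F=\sum_{i\leq j}F_i$ with $F_i\in V_i([-1/L,1/L])$, and multiply term by term. Since $[-2/L,1/A+2/L]\subseteq[-1/L',1/L']$, Proposition \ref{properties}(1) gives
\begin{equation}\label{location}
U_r\subseteq V_j\Big(\Big[\frac{5r}L,\frac{5r+5}L\Big]\Big)+W_{j-1}(L').
\end{equation}

Now put
$$Y=\bigcup_{1\leq i<j}Y_i(-L/L',L/L')\quad\text{and}\quad Z_r=H\big(Y_j(5r,5r+5)\setminus Y\big).$$
Then $H(Y)\subseteq W_{j-1}(L')$, and the sum of $H(Y)$ and all the $Z_r$ is direct. By Proposition \ref{grading}, $Z_r\oplus H(Y)$ contains a subspace of codimension $O(\Delta)$ in the right side of \eqref{location}. So $U_r'=U_r\cap(Z_r\oplus H(Y))$ has codimension $O(\Delta)$ in $U_r$.

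The images of the $L/5$ spaces $U_r'$ in $H/H(Y)$ are linearly independent, and they all lie in the image of $\F_q^S$. One of these images must have dimension at most $5|S|/L$. For that value of $r$, \eqref{large} shows that
$$\dim\big(U_r'\cap H(Y)\big)\geq\frac{5|S|}L-O(\Delta).$$
This intersection lies in $W_{j-1}(L')\cap\F_q^S$, and we take $F'$ to be a vector of largest weight in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Define $L_0=1$ and $L_j=10(2L_{j-1})^{k-1}$ for $1\leq j\leq k$, and set $c_k=1/(2L_k)$. These numbers depend only on $k$, and therefore so do all the implied constants in what follows.

Let $w$ be the weight of $\Tr f$ on $X$, and suppose $w<c_kN$. We must show that $w=O(\Delta)$. If $\Delta>M/(4L_k)$, this holds because $w\leq M$. Otherwise, Lemma \ref{start} gives $F^{(k)}\in W_k(L_k)$ with
$$\wt(F^{(k)})\leq w\quad\text{and}\quad w=O(\wt(F^{(k)})+\Delta).$$
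Since $w\leq M/(2L_j)$ and $\Delta\leq M/(4L_j)$ for every $j$, we can apply Lemma \ref{step} for $j=k,k-1,\dots,1$ in turn. This produces vectors $F^{(j-1)}\in W_{j-1}(L_{j-1})$ of weight at most $w$ such that $\wt(F^{(j)})=O(\wt(F^{(j-1)})+\Delta)$. The last of them lies in $W_0(L_0)=0$, so $w=O(\Delta)$.
\end{proof}

To rule out words of small weight on $C_h$, we pass to the Galois closure, where there is a transitive group of symmetries.

\begin{proof}[Proof of Theorem \ref{main}]
Fix an odd $k>1/\varepsilon$ and set $c=c_k$. Let $\phi:\widetilde C_h\to C_h$ be the cover of Theorem \ref{closure}, let $x=x_0$, and let $X$ be the fiber $z=1$ on $\widetilde C_h$. The function $x$ is separating and has no zero or pole in $X$. In the notation of Theorem \ref{gap},
$$N=n(\ell^2-\ell),\qquad M=n(\ell^2-1),\qquad g\leq n\ell.$$
Let $G=t\phi^*P_\infty$. As $N=N_h\deg\phi$, every $f\in\LL(G)$ has degree at most $d=q^{-\varepsilon}N$. Substituting in \eqref{Delta} gives
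\begin{equation}\label{estimate}
\frac\Delta N\leq\frac1\ell+\frac{\ell+1}{\ell-1}\,pq^{-\frac1{2k}}+q^{\frac1k-\varepsilon}+\frac{\ell+1}\ell\,pq^{-\frac1k}\leq6p^{1-\frac m{2k}}+p^{-m(\varepsilon-\frac1k)}.
\end{equation}
The right side tends to $0$ as $m\to\infty$, uniformly in $p$ and $h$. Choose $m_0$ so that $2\gamma_k\Delta<c_kN$ whenever $m\geq m_0$.

Let $\widetilde\T=\{(\Tr f(P))_{P\in X}:f\in\LL(G)\}$. The Galois group over $\F_q(z)$ acts transitively on $X$. It fixes $G$, because $(z)_\infty$ is a positive multiple of $\phi^*P_\infty$. So it preserves $\widetilde\T$, and Theorem \ref{gap} and Lemma \ref{transitive} show that $\widetilde\T$ has minimum distance at least $cN$. Pullback by $\phi$ embeds $\T_h(t)$ in $\widetilde\T$. Each point of $X_h$ has exactly $\deg\phi$ preimages, so the embedding multiplies all weights by $\deg\phi$. Hence $\T_h(t)$ has minimum distance at least $cN_h$.

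Finally, let $t=\lfloor q^{-\varepsilon}N_h\rfloor$. Evaluation on $X_h$ is injective on $\LL(tP_\infty)$ because $t<N_h$. By \eqref{trace dimension} and Riemann--Roch,
$$\dim_{\F_p}\T_h(t)\geq t+1-\frac{N_h}{\ell-1}\geq\Big(q^{-\varepsilon}-\frac1{\ell-1}\Big)N_h.$$
Since $\varepsilon<1/2$, the factor in parentheses is positive after enlarging $m_0$.
\end{proof}

In the other direction, products of linear forms give words of fairly small weight.

\begin{prop}\label{upper}
Let $1\leq s\leq m$, and suppose that $q(1-1/p)^s>\ell$ and $t\geq pq^{1-1/s}\ell^h$. Then $\T_h(t)$ has minimum distance at most $(1-1/p)^s\frac\ell{\ell-1}N_h$.
\end{prop}
\begin{proof}
Choose $\alpha_1,\dots,\alpha_s\in\F_q$ linearly independent over $\F_p$. The function
$$\Phi(y)=\prod_{i=1}^s\Tr(\alpha_iy)=\Tr\Big(\alpha_1y\prod_{i=2}^s\Tr(\alpha_iy)\Big)$$
is nonzero at exactly $q(1-1/p)^s$ points $y\in\F_q$. It is a sum of terms $\Tr(\beta y^e)$, where $1\leq e\leq q-1$ and the base-$p$ digits of $e$ have sum at most $s$. The $m$ digits of such an $e$ include a cyclic run of at least $m/s-1$ zeros. The identity $\Tr(\beta y^e)=\Tr(\beta^py^{pe})$ lets us rotate this run to the leading position, so we may assume $e\leq pq^{1-1/s}$. Then $x_0^e\in\LL(tP_\infty)$, and $\Phi(x_0)$ is a word of $\T_h(t)$. It is nonzero, as $x_0$ omits only $\ell$ elements of $\F_q$ on $X_h$, and its weight is at most $\ell^hq(1-1/p)^s$.
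\end{proof}

Taking $p=2$ and $m\to\infty$, we see that the constant in Theorem \ref{main} must satisfy $c\leq2^{-s}$ for every positive integer $s<1/\varepsilon$. The case $s=2$ shows that the binary codes have relative distance at most $1/4+o(1)$ as soon as $t\geq2\ell^{h+1}$.

\section{Examples}\label{Examples}

\begin{exa}
The Garcia--Stichtenoth tower with $p=2$ and $\varepsilon=2/5$.
\end{exa}

Here we may take $k=3$, so that $L_1=40$, $L_2=64000$, and $L_3=1.6384\cdot10^{11}$. For each sufficiently large even $m$, the binary codes $\T_h(\lfloor2^{-2m/5}N_h\rfloor)$ have rate at least $2^{-2m/5-1}$ and relative distance at least $c_3>3\cdot10^{-12}$, for all $h$. We have not tried to optimize this constant, which is far from the upper bound of about $1/4$ given by Proposition \ref{upper}.

\begin{exa}
The Hermitian curve $y^\ell+y=x^{\ell+1}$ over $\F_q$, where $q=\ell^2$.
\end{exa}

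This curve has genus $\ell(\ell-1)/2$, a single point $P_\infty$ at infinity, and $\ell^3$ affine rational points. The automorphisms fixing $P_\infty$ permute the affine rational points transitively. The function $x$ is separating of degree $n=\ell$. Let $X$ be the set of affine rational points with $x\neq0$, so that $N=M=\ell^3-\ell$.

Fix $0<\varepsilon<1/2$ and an odd $k>1/\varepsilon$, and let $d=t\leq q^{-\varepsilon}N$. As in \eqref{estimate}, $\Delta/N\to0$ as $m\to\infty$. Consider the trace code of $\LL(tP_\infty)$ on all $\ell^3$ affine points. By Theorem \ref{gap}, each of its weights is at most $\gamma_k\Delta+\ell$ or at least $c_kN$. For large $m$, Lemma \ref{transitive} shows that its minimum distance is at least $c_k(\ell^3-\ell)$. So trace Hermitian codes have constant relative distance up to degree about $\ell^{3-2\varepsilon}$, although the genus is less than $\ell^2/2$.

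\begin{exa}
A trace of weight one.
\end{exa}

Let $q=\ell^2$, where $\ell\geq4$ is a power of $2$. Let $C$ be the projective line with coordinate $x$, and let $X=\F_q^\times$. Choose $\mu\in\F_\ell\setminus\{0,1\}$ and $\beta\in\F_q$ with $\Tr\beta=1$, and put
$$f=\frac{\beta+\beta^\ell u^2}{(u+\mu)(u+\mu^{-1})},\qquad\text{where }u=(x+1)^{\ell-1}.$$
This function has degree less than $2\sqrt q$. At a point of $X$ other than $x=1$ we have $u^{\ell+1}=1$. The denominator is nonzero there, because $\mu^{\ell+1}=\mu^2\neq1$. Substituting $u^\ell=u^{-1}$ shows that $f^\ell=f$ at such a point, so the value of $f$ lies in $\F_\ell$ and its trace is zero. At $x=1$ we have $f=\beta$. Thus $\Tr f$ has weight exactly one, and the hypotheses of Theorem \ref{gap} alone do not exclude nonzero words of small weight.

\end{document}
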